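\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Law}{Law}

\title[Entropic hypocoercivity via free flight]{Entropic hypocoercivity via free flight:\\ a short proof of the Polchinski criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Lu proved that underdamped Langevin dynamics relaxes exponentially in relative entropy, with dimension-free constants, when the smoothed interaction Hessian along the Polchinski flow has $L^2$ norm less than one in the scale variable. We give a short proof, which applies to every finite value of this norm. The corrector is an average over $\tau$ of the relative entropy of a noisy version of $q+\tau p$, the position after a free flight of duration $\tau$. At equilibrium the momentum acts as Gaussian noise, so this variable is the usual Polchinski observation at scale $\tau^2$. Away from equilibrium, the derivatives of its entropy in time and in $\tau$ agree to leading order, and their difference is bounded by completing a square. Only first derivatives of the log-densities enter the estimates. Entropy decay for the lattice sine--Gordon model with $\beta<4\pi$, uniform in the lattice spacing and the volume, follows as before.
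\end{abstract}

\maketitle

\section{Introduction}

Consider the underdamped Langevin dynamics
\begin{equation}\label{eq:langevin}
  \dd q_t=p_t\dd t,\qquad \dd p_t=-\nabla U(q_t)\dd t-\gamma p_t\dd t+\sqrt{2\gamma}\dd W_t
\end{equation}
on $\R^{2d}$, with $U(q)=\frac12q\cdot Aq+V_0(q)$ and invariant measure $\mu\propto e^{-U(q)-|p|^2/2}$. The problem is to bound the relative entropy of its law $\varrho_t$ by
\begin{equation}\label{eq:goal}
  \Ent(\varrho_t\mid\mu)\le Ce^{-ct}\Ent(\varrho_0\mid\mu),
\end{equation}
with constants that survive the continuum limit of a lattice field theory. In that limit the dimension diverges and the Hessian of $U$ is not bounded below uniformly.

This excludes the standard quantitative results of hypocoercivity~\cite{Villani,CLW}. It also excludes the recent entropy estimates based on optimal transport, which require convexity~\cite{Lu} or a Hessian lower bound compatible with a Talagrand inequality~\cite{LLhwi}. For lattice sine--Gordon, Barashkov, Di Ges\`u, and Laarne~\cite{BDL} obtain cutoff-independent decay in $L^2$. In entropy, the result is due to Li and Lu~\cite{LL}. Their criterion \cite[Theorem~3.1]{LL} gives \eqref{eq:goal} when a parameter $\eta$, defined in \eqref{eq:eta} through the Polchinski flow of Bauerschmidt and Bodineau~\cite{BB}, is less than one.

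To our knowledge, the proof in \cite{LL} is the only one available. It constructs a Polchinski flow on phase space, decomposes the entropy along it, and derives a kinetic equation at each scale. It then differentiates a position--momentum Fisher information. The result contains Hessians of the log-density and derivatives of a conditional force, which are controlled by two energy estimates in the scale variable.

We prove the criterion (Theorem~\ref{thm:main}) without any of these steps. Our corrector is an average of relative entropies, so its derivative involves only first-order quantities. The proof consists of two differentiation formulas (Lemma~\ref{lem:derivatives}), a sub-Gaussian bound for the force (Lemma~\ref{lem:force}), the classical Bakry--\'Emery inequality (Lemma~\ref{lem:lsi}), and Young's inequality. It uses no result of \cite{LL}, and it needs only $\eta<\infty$. The rate has the same order in $\gamma$ as in \cite{LL} and stays positive as $\eta$ crosses one. For small $\eta$ its numerical value is smaller than the one found there.

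Several ideas are borrowed. From \cite{LL} we take the hypothesis, the plan of integrating a corrector over Polchinski scales, and the comparison of conditional forces in and out of equilibrium, there called the force defect. The martingale property of the renormalized force, which underlies Lemma~\ref{lem:force}, is in \cite{BB,BBD}. The passage from a sub-Gaussian bound to an entropy bound is that of Bobkov and G\"otze~\cite{BG}. Differentiating the relative entropy of two simultaneously evolving laws is a standard device; see \cite{CCSW}. Lyapunov functionals obtained by integrating along a flow appear in \cite{GMM}. Entropy along a free flight is also studied by Bou-Rabee~\cite{BR}, who uses it to discretize the transport corrector of \cite{Lu}.

\section{Preliminaries}

We write $\mathsf N(m,C)$ for a Gaussian law and $C_b^\infty$ for the smooth functions whose derivatives of all orders $k\ge0$ are bounded. Relative entropy satisfies the chain rule and the data-processing inequality, is jointly lower semicontinuous under weak convergence, and obeys
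\begin{equation}\label{eq:DV}
  \E_\varrho\psi\le\Ent(\varrho\mid\pi)+\log\E_\pi e^\psi
\end{equation}
for bounded $\psi$; see \cite{DE}. We also use the Bakry--\'Emery inequality \cite[Corollary~5.7.2]{BGL}: if $\pi\propto e^{-\Phi}\dd x$ with $\nabla^2\Phi\succeq\rho\,\Id$ and $\rho>0$, then every probability measure $e^h\pi$ with smooth $h$ satisfies
\begin{equation}\label{eq:BE}
  2\rho\Ent(e^h\pi\mid\pi)\le\int|\nabla h|^2e^h\dd\pi.
\end{equation}

\subsection{The dynamics}
Throughout, $A\succeq\Id$ is symmetric, $V_0\in C_b^\infty(\R^d)$, and $\gamma>0$. Thus $\mu=\nu\otimes\mathsf N(0,\Id)$ with $\nu\propto e^{-V_0}\mathsf N(0,A^{-1})$. A probability density relative to $\mu$ is \emph{regular} if it lies in $C_b^\infty$ and has a positive lower bound. Regularity is preserved by the dynamics (Appendix~\ref{app}). For $\varrho_t=g_t\mu$ with $g_0$ regular, set
\[
  v=\nabla_p\log g_t,\qquad \cH(t)=\Ent(\varrho_t\mid\mu),\qquad \cI(t)=\int|v|^2\dd\varrho_t .
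\]
The Fokker--Planck equation of \eqref{eq:langevin} can be written as the continuity equation
\begin{equation}\label{eq:continuity}
  \partial_t\varrho_t+\operatorname{div}_{(q,p)}\bigl(\varrho_t\,(p,\,-\nabla U-\gamma v)\bigr)=0,
\end{equation}
which $\mu$ also solves, with $v=0$. It gives the usual dissipation identity $\cH'=-\gamma\cI$.

\subsection{The Polchinski flow}
Following \cite{BB}, let
\[
  Q_s=e^{-sA/2},\qquad C_s=\int_0^sQ_\sigma^2\dd\sigma,\qquad
  e^{-V_s(\varphi)}=\int e^{-V_0}\dd\mathsf N(\varphi,C_s).
\]
The function $e^{-V_s}$ solves a heat equation. With $\Delta_s=\operatorname{tr}(Q_s^2\nabla^2)$, this is the Polchinski equation
\begin{equation}\label{eq:polchinski}
  \partial_sV_s=\tfrac12\Delta_sV_s-\tfrac12|Q_s\nabla V_s|^2.
\end{equation}
The \emph{fluctuation measure} is the probability measure $\pi_s^\varphi=e^{V_s(\varphi)-V_0}\mathsf N(\varphi,C_s)$. Differentiating the definition of $V_s$ shows that $\nabla V_0$ has mean $\nabla V_s(\varphi)$ under $\pi_s^\varphi$.

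These objects describe a noisy observation of the position. For $s>0$, put $D_s=A^{-1}(Q_s^{-2}-\Id)$, and let $Y=q+\xi$ with $q\sim\nu$ and $\xi\sim\mathsf N(0,D_s)$ independent. Since $A+D_s^{-1}=C_s^{-1}$, $C_sD_s^{-1}=Q_s^2$, and $A^{-1}+D_s=A^{-1}Q_s^{-2}$, Bayes' formula gives
\begin{equation}\label{eq:bayes}
  \Law(q\mid Y=y)=\pi_s^{Q_s^2y},\qquad
  \Law(Q_sY)\propto\exp\bigl(-\tfrac12x\cdot Ax-V_s(Q_sx)\bigr)\dd x .
\end{equation}

\subsection{The sine--Gordon model}\label{sec:SGmodel}
Let $\Omega=\varepsilon\mathbb Z^2/L\mathbb Z^2$ with $L/\varepsilon\in\mathbb N$, and let $\Delta^\varepsilon$ be its nearest-neighbor Laplacian, normalized by $\varepsilon^{-2}$. For $\beta>0$, $z\in\R$, and $\alpha=\beta/(4\pi)$, set
\begin{equation}\label{eq:SG}
  A=-\Delta^\varepsilon+\Id,\qquad
  V_0(q)=2z\varepsilon^{2-\alpha}\sum_{x\in\Omega}\cos\bigl(\sqrt\beta\,q_x/\varepsilon\bigr).
\end{equation}
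Then \eqref{eq:langevin} is the canonical stochastic quantization of the unit-mass lattice sine--Gordon model, with the field and its momentum both multiplied by $\varepsilon$. This change of coordinates does not affect relative entropy.

\section{Main results}

\subsection{The criterion}
As in \cite{LL}, define
\begin{equation}\label{eq:eta}
  b(s)=\sup_{q\in\R^d}\bigl\|Q_s\nabla^2V_s(q)Q_s\bigr\|_{\mathrm{op}},\qquad
  \eta=\Bigl(\int_0^\infty b(s)^2\dd s\Bigr)^{1/2}.
\end{equation}

\begin{theorem}[Entropy decay]\label{thm:main}
Let $A\succeq\Id$, $V_0\in C_b^\infty(\R^d)$, and $\gamma>0$, and suppose that $\eta\le\eta_*<\infty$. There is $c>0$, depending only on $\gamma$ and $\eta_*$, such that for every initial law of finite entropy,
\begin{equation}\label{eq:decay}
  \Ent(\varrho_t\mid\mu)\le2e^{-ct}\Ent(\varrho_0\mid\mu),\qquad t\ge0.
\end{equation}
\end{theorem}

The case $\eta_*<1$ is \cite[Theorem~3.1]{LL}. One may take $c=3^{-n}\gamma/(16\Lambda)$, where
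\begin{equation}\label{eq:constants}
  \ell=\sqrt{3(1+\eta_*^2)},\qquad n=\ell^2\bigl(2\eta_*^2+\tfrac12\bigr),\qquad \Lambda=17+4(1+\gamma\ell)^2.
\end{equation}
For fixed $\eta_*$, this rate is of order $\min\{\gamma,\gamma^{-1}\}$.

\subsection{Lattice sine--Gordon}
The application is \cite[Theorem~3.5]{LL}.

\begin{theorem}[Uniform decay for sine--Gordon]\label{thm:SG}
For $0<\beta<4\pi$ there is $z_*(\beta)>0$ with the following property. If $0<\varepsilon\le1\le L$ and $|z|\le z_*(\beta)$, then the model \eqref{eq:SG} satisfies \eqref{eq:decay} for every initial law of finite entropy, with $c>0$ depending only on $\gamma$.
\end{theorem}

\subsection{Strategy of the proof}
Let $F(t,\tau)$ be the relative entropy between the laws of $q+\tau p$ under $\varrho_t$ and under $\mu$. Without force and friction, $q_t+\tau p_t=q_{t+\tau}$, and so $\partial_tF=\partial_\tau F$. The time derivative of $\int_0^\ell F\dd\tau$ then contains the term $-F(t,0)$. This is minus the entropy of the position marginal, the part of the entropy that friction does not see.

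To handle the force, observe that under $\mu$ the vector $\tau p$ is Gaussian noise of variance $\tau^2$, independent of $q$. We add just enough independent noise to bring the total covariance to $D_{\tau^2}$. By \eqref{eq:bayes}, the equilibrium posterior of $q$ is then a fluctuation measure, under which the smoothed force is sub-Gaussian with parameter $\eta$. Its conditional mean can therefore move only by an amount controlled by the entropy $G=\cH-F$ that the observation has lost.

Both $\partial_tF$ and $\partial_\tau F$ contain the same negative Fisher information, and some of it must be kept to absorb the errors. We therefore make the flight slightly longer on the high modes of $A$, and we compare $\partial_tF$ with $(1-\tau/\ell)\,\partial_\tau F$. An integrating factor in $\tau$ then removes the error proportional to $G$, whatever the size of $\eta$.

\section{The free-flight observation}\label{sec:observation}

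In this section and the next, $g_0$ is regular. Appendix~\ref{app} justifies the differentiations and treats general initial laws.

\subsection{Construction}
For $\tau>0$, write $Q=Q_{\tau^2}$ and $D=D_{\tau^2}$, and define
\begin{equation}\label{eq:T}
  T=\tau\bigl(\Id+\delta(\tau^2A)\bigr),\qquad \delta(x)=\frac{x}{4(1+x)}.
\end{equation}
These matrices, and all those built from them below, are functions of $A$. They are symmetric and commute, so inequalities between them can be checked on each eigenvalue $\lambda$ of $A$. With $x=\tau^2\lambda$,
\[
  T^2\le\tau^2(1+x/4)^2<\tau^2(e^x-1)/x=D.
\]
Hence $B=(D-T^2)^{1/2}$ is positive definite and smooth in $\tau>0$. With $Z\sim\mathsf N(0,\Id)$ independent of $(q,p)$, the \emph{observation} is
\[
  Y=q+Tp+BZ.
\]
We write $\E$ for expectation when $(q,p)\sim\varrho_t$ and $\E_\mu$ for expectation when $(q,p)\sim\mu$. The corresponding Lebesgue densities of $Y$ are $\varrho^Y$ and $\mu^Y$. Under $\mu$, the noise $Tp+BZ$ has law $\mathsf N(0,D)$ and is independent of $q$, so \eqref{eq:bayes} holds with $s=\tau^2$. Set
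\[
  h=\log(\varrho^Y/\mu^Y),\qquad F(t,\tau)=\E\,h(Y),\qquad G(t,\tau)=\cH(t)-F(t,\tau).
\]
By data processing, $0\le F\le\cH$. For a random vector $\xi$, let
\[
  [\xi]=\bigl(\E(\xi\mid Y=y)-\E_\mu(\xi\mid Y=y)\bigr)\big|_{y=Y}.
\]
As in \eqref{eq:continuity}, $v$ is read as $0$ under $\mu$, so $[v]=\E(v\mid Y)$. Finally, put
\[
  u=Q^{-1}\nabla h(Y),\qquad r=Q\,[\nabla V_0(q)].
\]

\subsection{Evolution in time and in scale}
A prime on a matrix denotes its derivative in $\tau$.

\begin{lemma}[Derivatives of the observed entropy]\label{lem:derivatives}
For $\tau>0$,
\begin{align}
  \partial_\tau F&=\E\,u\cdot\bigl(-\tau u+QT'v\bigr),\label{eq:dtau}\\
  \partial_tF&=\E\,u\cdot\bigl(-Tu+Q(\Id+AT^2-\gamma T)v-Tr\bigr).\label{eq:dt}
\end{align}
\end{lemma}

\begin{proof}
Let $\partial$ be $\partial_\tau$ or $\partial_t$. The corresponding velocity of $Y$ is
\[
  \dot Y=T'p+B'Z\qquad\text{or}\qquad \dot Y=p-T\bigl(Aq+\nabla V_0(q)+\gamma v\bigr),
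\]
the second by \eqref{eq:continuity}. Differentiating $F=\E\,h(Y)$ and $1=\E_\mu e^{h(Y)}$, and using $e^h\mu^Y=\varrho^Y$, gives
\[
  \partial F=\E\bigl(\partial h+\nabla h\cdot\E(\dot Y\mid Y)\bigr),\qquad
  0=\E\bigl(\partial h+\nabla h\cdot\E_\mu(\dot Y\mid Y)\bigr).
\]
Subtracting,
\begin{equation}\label{eq:variation}
  \partial F=\E\,\nabla h\cdot[\dot Y].
\end{equation}

It remains to compute the brackets. The Lebesgue density of $\varrho_t$ has logarithmic $p$-gradient $v-p$. For $\psi\in C_c^\infty(\R^d)$, integration by parts in $Z$ and in $p$ therefore gives
\[
  \E\,Z\psi(Y)=B\,\E\nabla\psi(Y),\qquad \E\,(p-v)\psi(Y)=T\,\E\nabla\psi(Y).
\]
Thus $\E(Z\mid Y)=-B\nabla\log\varrho^Y$ and $\E(p-v\mid Y)=-T\nabla\log\varrho^Y$. We subtract the same identities for $\mu$, and use $[Y]=0$ and $T^2+B^2=D$ to find $[q]$:
\[
  [Z]=-B\nabla h,\qquad [p]=[v]-T\nabla h,\qquad [q]=D\nabla h-T[v].
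\]
Since $TT'+BB'=\frac12D'=\tau Q^{-2}$ and $\Id+AD=Q^{-2}$, the bracket $[\dot Y]$ equals, in the two cases,
\[
  -\tau Q^{-2}\nabla h+T'[v]\qquad\text{and}\qquad
  -TQ^{-2}\nabla h+(\Id+AT^2-\gamma T)[v]-T[\nabla V_0(q)].
\]
Insert these in \eqref{eq:variation}. As $\nabla h=Qu$ is a function of $Y$, we may replace $[v]$ by $v$ inside the expectation.
\end{proof}

\subsection{Static estimates}
The hypothesis \eqref{eq:eta} enters through the next two lemmas.

\begin{lemma}[The conditional force]\label{lem:force}
For $\tau>0$, we have $\E|r|^2\le2\eta^2G$.
\end{lemma}

\begin{proof}
Let $s=\tau^2$. We first show that, for all $a,\varphi\in\R^d$,
\begin{equation}\label{eq:subgaussian}
  \log\int\exp\Bigl(a\cdot Q_s\bigl(\nabla V_0-\nabla V_s(\varphi)\bigr)\Bigr)\dd\pi_s^\varphi\le\tfrac12\eta^2|a|^2.
\end{equation}
For $0\le\sigma\le s$, put $f_\sigma=a\cdot Q_s\nabla V_\sigma$ and $\Psi_\sigma=e^{f_\sigma-V_\sigma}$. The gradient of \eqref{eq:polchinski} gives $\partial_\sigma f_\sigma=\frac12\Delta_\sigma f_\sigma-Q_\sigma\nabla V_\sigma\cdot Q_\sigma\nabla f_\sigma$. Together with \eqref{eq:polchinski}, this yields
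\[
  \bigl(\partial_\sigma-\tfrac12\Delta_\sigma\bigr)\Psi_\sigma=-\tfrac12|Q_\sigma\nabla f_\sigma|^2\Psi_\sigma\ge-\tfrac12b(\sigma)^2|a|^2\Psi_\sigma,
\]
because $Q_\sigma\nabla f_\sigma=(Q_\sigma\nabla^2V_\sigma Q_\sigma)Q_{s-\sigma}a$. Hence $\chi(\sigma)=\int\Psi_\sigma\dd\mathsf N(\varphi,C_s-C_\sigma)$ satisfies $\chi'\ge-\frac12b^2|a|^2\chi$. The left side of \eqref{eq:subgaussian} is $\log\chi(0)-\log\chi(s)$, which proves the claim.

Now let $\varrho_y$ and $\pi_y$ be the conditional laws of $q$ given $Y=y$ under $\varrho_t$ and under $\mu$. By \eqref{eq:bayes}, $\pi_y$ is a fluctuation measure at scale $s$. So \eqref{eq:DV} and \eqref{eq:subgaussian} give $a\cdot r\le\Ent(\varrho_Y\mid\pi_Y)+\frac12\eta^2|a|^2$ for every $a$. Optimizing in $a$, we get $|r|^2\le2\eta^2\Ent(\varrho_Y\mid\pi_Y)$. By the chain rule, $F+\E\Ent(\varrho_Y\mid\pi_Y)$ is the relative entropy between the two laws of $(q,Y)$, and this is at most $\cH$ by data processing.
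\end{proof}

\begin{lemma}[Two logarithmic Sobolev bounds]\label{lem:lsi}
We have
\[
  \E|u|^2\ge2\bigl(1-b(\tau^2)\bigr)_+F\quad(\tau>0),\qquad
  \limsup_{\tau\downarrow0}G(t,\tau)\le\tfrac12\cI(t).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:bayes}, the potential of the law of $QY$ under $\mu$ has Hessian at least $(1-b(\tau^2))\Id$. The gradient of $h$ in the variable $QY$ is $u$, so the first bound is \eqref{eq:BE} when $b(\tau^2)<1$, and it is trivial otherwise.

As $\tau\downarrow0$, we have $Y\to q$. By lower semicontinuity, $\liminf F$ is at least the relative entropy of the position marginal of $\varrho_t$ with respect to $\nu$. That entropy is at least $\cH-\frac12\cI$, by the chain rule and \eqref{eq:BE} applied to the conditional law of $p$ given $q$, with $\pi=\mathsf N(0,\Id)$.
\end{proof}

\section{The corrector and the proof of Theorem~\ref{thm:main}}

Take $\ell$, $n$, and $\Lambda$ from \eqref{eq:constants}, and let $w(\tau)=1-\tau/\ell$. The \emph{corrector} is
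\[
  \cJ(t)=\int_0^\ell w(\tau)^{n-1}F(t,\tau)\dd\tau .
\]
It is continuous in $t$. Since $n\ge\frac32$, we have $w^{n-1}\le1$ and $0\le\cJ\le(\ell/n)\cH\le2\cH$.

\begin{proposition}[Dissipation of the corrector]\label{prop:corrector}
For $0\le t_1<t_2$,
\[
  \cJ(t_2)-\cJ(t_1)\le\int_{t_1}^{t_2}\Bigl(-\frac{3^{-n}}8\,\cH+\Lambda\,\cI\Bigr)\dd t.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta=\gamma/\Lambda$ and $\cE=\cH+\theta\cJ$. Since $\theta\le\frac12$, we have $\cH\le\cE\le2\cH$. By $\cH'=-\gamma\cI$ and Proposition~\ref{prop:corrector}, in the sense of distributions,
\[
  \cE'\le-\frac{3^{-n}\theta}8\,\cH\le-c\,\cE,\qquad c=\frac{3^{-n}\theta}{16}.
\]
Hence $\cH(t)\le\cE(t)\le e^{-ct}\cE(0)\le2e^{-ct}\cH(0)$. This is \eqref{eq:decay} for regular $g_0$, and Appendix~\ref{app} extends it to all initial laws of finite entropy.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:corrector}]
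By Lemma~\ref{lem:derivatives}, for $0<\tau\le\ell$,
\begin{equation}\label{eq:difference}
  \partial_tF-w\,\partial_\tau F=\E\,u\cdot(-Mu+QKv-Tr),
\end{equation}
where $M=T-w\tau\Id$ and $K=\Id+AT^2-wT'-\gamma T$.

\emph{The coefficients.} Fix an eigenvalue $\lambda$ of $A$, and let $x=\tau^2\lambda$ and $\delta=\delta(x)\le\frac14\min\{1,x\}$. Then
\begin{equation}\label{eq:M}
  M=\tau\delta+\tau^2/\ell,\qquad T^2/M\le2\ell.
\end{equation}
Next, $T'=1+\delta+2\delta/(1+x)$ lies in $[1,1+3\delta]$, and $AT^2=x(1+\delta)^2$ lies in $[x,2x]$. It follows that $0\le1+AT^2-T'\le2x$, and so
\[
  |K|\le2x+(1-w)T'+\gamma T\le2x+2\tau(\ell^{-1}+\gamma).
\]
The Cauchy--Schwarz inequality $(a_1+a_2)^2/(m_1+m_2)\le a_1^2/m_1+a_2^2/m_2$ now gives
\[
  \frac{K^2}M\le\frac{16x(1+x)}\tau+\frac{4(1+\gamma\ell)^2}\ell .
\]
Since $Q^2=e^{-x}$ and $\mathrm d\tau/\tau=\mathrm dx/(2x)$, we obtain, uniformly in $\lambda$,
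\begin{equation}\label{eq:K}
  \int_0^\ell\frac{Q^2K^2}M\dd\tau\le8\int_0^\infty(1+x)e^{-x}\dd x+4(1+\gamma\ell)^2=\Lambda-1.
\end{equation}

\emph{Completing the square.} Let $P=Q^2K^2M^{-1}$. By Young's inequality and \eqref{eq:M},
\[
  u\cdot QKv\le\tfrac14u\cdot Mu+v\cdot Pv,\qquad -u\cdot Tr\le\tfrac12u\cdot Mu+\ell|r|^2 .
\]
Put $\kappa(\tau)=\frac{\tau^2}{2\ell}(1-b(\tau^2))_+$, so that $0\le\kappa\le\ell/2$. Using $M\succeq(\tau^2/\ell)\Id$, Lemmas~\ref{lem:force} and~\ref{lem:lsi}, and $F=\cH-G$, we bound the right side of \eqref{eq:difference} by
\[
  -\kappa F+2\ell\eta_*^2G+\E\,v\cdot Pv\le-\kappa\cH+\frac n\ell\,G+\E\,v\cdot Pv.
\]
Multiply by $w^{n-1}\le1$. Since $\partial_\tau F=-\partial_\tau G$, the terms in $G$ form a derivative:
\begin{equation}\label{eq:key}
  w^{n-1}\partial_tF\le-\partial_\tau(w^nG)-w^{n-1}\kappa\,\cH+\E\,v\cdot Pv.
\end{equation}

\emph{Integration.} Integrate \eqref{eq:key} over $[t_1,t_2]\times[\tau_0,\ell]$ and let $\tau_0\downarrow0$. We have $w(\ell)=0$ and $0\le G\le\cH(0)$. By Lemma~\ref{lem:lsi} and Fatou's lemma, the first term on the right contributes at most $\frac12\int_{t_1}^{t_2}\cI$. The vector $v$ does not depend on $\tau$, so by \eqref{eq:K} the last term contributes at most $(\Lambda-1)\int_{t_1}^{t_2}\cI$. For the middle term, restrict to $\ell/3\le\tau\le2\ell/3$, where $w\ge\frac13$ and $\tau/\ell\ge\frac13$. With $s=\tau^2$ and $(1-b)_+\ge\frac12(1-b^2)$,
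\[
  \int_0^\ell w^{n-1}\kappa\dd\tau
  \ge\frac{3^{1-n}}{24}\int_{\ell^2/9}^{4\ell^2/9}\bigl(1-b(s)^2\bigr)\dd s
  \ge\frac{3^{-n}}8\Bigl(\frac{\ell^2}3-\eta_*^2\Bigr)=\frac{3^{-n}}8.\qedhere
\]
\end{proof}

\section{Application to lattice sine--Gordon}

The only model-specific input is a static estimate of Bauerschmidt and Bodineau, the same one that is used in \cite{LL}. For $0<\beta<4\pi$ there are $z_0(\beta),C_\beta>0$ such that the model \eqref{eq:SG} with $0<\varepsilon\le1\le L$ and $|z|\le z_0(\beta)$ satisfies
\begin{equation}\label{eq:BB}
  b(s)\le C_\beta|z|\bigl((\varepsilon\vee\sqrt s)\wedge1\bigr)^{-\alpha}e^{-s},\qquad s\ge0.
\end{equation}
This is \cite[(3.53)]{BB}, with the definitions (3.5), (3.15), and (3.19)--(3.20) of that paper. There it is written on the unit lattice, where the scale is $s/\varepsilon^2$ and the Hessian is $\varepsilon^2\nabla^2V_s$. We quote it in the units of \cite[\S6.1]{LL}.

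\begin{proof}[Proof of Theorem~\ref{thm:SG}]
On each lattice, $A\succeq\Id$ and $V_0\in C_b^\infty$. Since $\alpha<1$, \eqref{eq:BB} gives
\[
  \eta^2\le C_\beta^2z^2\Bigl(\int_0^1s^{-\alpha}\dd s+\int_1^\infty e^{-2s}\dd s\Bigr)\le\frac{2C_\beta^2z^2}{1-\alpha}.
\]
Take $z_*(\beta)=\min\{z_0(\beta),\sqrt{1-\alpha}/(3C_\beta)\}$ and apply Theorem~\ref{thm:main} with $\eta_*=\frac12$.
\end{proof}

Because Theorem~\ref{thm:main} has no smallness condition, the same proof covers the whole range $|z|\le z_0(\beta)$, with a rate that depends on $\gamma$ and $\beta$.

\appendix
\section{Regularity and approximation}\label{app}

The bounds in this appendix are qualitative and may depend on $d$, $A$, $V_0$, $\gamma$, and $g_0$.

\emph{Regularity.} Let $g_0$ be regular. Then $g_t(q,p)$ is the expectation of $g_0$ at time $t$ along the diffusion started at $(q,p)$ with drift $(-p,\nabla U-\gamma p)$ and the noise of \eqref{eq:langevin}. The noise is additive, and the derivatives of the drift of every positive order are bounded. By Gronwall's inequality, the derivatives of the flow in the initial point are bounded on bounded time intervals. Hence, locally uniformly in $t$, the density $g_t$ is regular, $v$ is bounded, and $\partial_tg_t$ grows at most linearly.

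When $V_0=0$, the conditional law under $\mu$ of $(q,p)$ given $Y=y$ is a Gaussian $\Gamma_y$. Its mean is linear in $y$, its covariance is positive definite and independent of $y$, and both are smooth in $\tau>0$. For general $V_0$,
\[
  e^{h(y)}=\E_\mu(g_t\mid Y=y)=\frac{\int g_te^{-V_0}\dd\Gamma_y}{\int e^{-V_0}\dd\Gamma_y}.
\]
It follows that $h$ is $C^1$ in $(t,\tau,y)$. Moreover, $h$ and $\nabla h$ are bounded, and $\partial_th$ and $\partial_\tau h$ grow at most linearly, locally uniformly in $t\ge0$ and $\tau>0$. The velocities $\dot Y$ grow at most linearly in $(q,p,Z)$, and all the laws have Gaussian tails. Dominated convergence thus shows that $\cH$ is $C^1$ and that $F$ is $C^1$ for $\tau>0$. It also justifies the identity $\cH'=-\gamma\cI$ and the calculations in Lemma~\ref{lem:derivatives}. In Lemma~\ref{lem:force}, $e^{-V_\sigma}$ is a Gaussian average of $e^{-V_0}$, so $\Psi_\sigma$ is smooth with bounded derivatives on $[0,s]\times\R^d$.

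\emph{Approximation.} Let $g_0$ have finite entropy. Truncate it to take values in $[1/k,k]$, mollify at a sufficiently small scale, and normalize. By dominated convergence, this gives regular densities $g_0^{(k)}$ that converge to $g_0$ in $L^1(\mu)$ and whose entropies converge to that of $g_0$. The evolution contracts $L^1(\mu)$, so $g_t^{(k)}\to g_t$ in $L^1(\mu)$. By lower semicontinuity of the entropy, \eqref{eq:decay} passes to the limit.

\end{document}
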